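\documentclass[aps,amsmath,amssymb]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Determination of grain sizes from hysteresis loops in a model of magnetic rocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The magnetization of the dilute random-field Ising model is expressed exactly as a sum over acyclic diagrams, for any lattice, any dilution, and any field history starting from saturation. For Gaussian fields we prove that nested minor loops determine the grain-size distribution on every lattice. On a Bethe lattice the major loop already determines the sizes, and the minor loops determine the abundance of every grain shape. On the cubic lattice we construct two samples with the same major loop and different size distributions.
\end{abstract}

\maketitle

\section{Introduction}

A rock owes its magnetism to small grains scattered in a nonmagnetic matrix. Its hysteresis loops can be measured without destroying it, and features such as a wasp waist are commonly read as evidence about the mixture of grains inside~\cite{roberts,tauxe}. Such readings can be ambiguous. Bennett and Della Torre gave two models with nearly identical major loops, and showed that first-order reversal curves tell them apart~\cite{bennett}. If each grain is an independent two-state unit, as in the Preisach model, reversal curves determine the distribution of switching fields~\cite{mayergoyz,pike}. A grain of many interacting spins reverses in several steps, and it is less clear what its loops reveal.

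The zero-temperature random-field Ising model of Sethna et al~\cite{sethna} is a natural setting for this question. Its major loop~\cite{dhar}, minor loops~\cite{shukla}, and nested demagnetization loops~\cite{colaiori} are known exactly on a Bethe lattice. Kharwanlang and Shukla~\cite{ks} found the major and minor loops when the sites of that lattice are occupied independently. They identified clusters of occupied sites with grains and obtained wasp-waisted loops at low concentration. Later work treated mixed coordination numbers and infinite avalanches~\cite{st}, and resolved the magnetization by coordination number~\cite{daimari}. These solutions rely on the absence of closed paths. The dilute cubic lattice has been studied by simulation~\cite{illa,daimari}.

Kharwanlang and Shukla also asked whether the composition of a rock can be deduced from its hysteresis loop. They expected plateaus in the magnetization to carry some information on cluster sizes, but argued that the answer is negative in general, because a sum over grains does not determine its terms. With independent occupancy the concentration fixes the whole size distribution, so the question really concerns arbitrary mixtures of grains.

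In this paper we obtain exact expressions for the loops without assuming a Bethe lattice or independent occupancy, and use them to answer that question within the model. The main result is that nested minor loops determine the number of grains of every size, even when the lattice and the shapes of the grains are unknown. The major loop suffices for this on a Bethe lattice but not on the cubic lattice. We know of no earlier uniqueness result of this kind for the model. The results concern exact data, and we make no claim about robustness to noise.

\section{The model}

A sample is the graph formed by the occupied sites of a lattice and the bonds between them. Site $i$ has $d_i\le z$ occupied neighbors. The Hamiltonian is
\be
{\cal H}=-J\sum_{\langle ij\rangle}S_iS_j-\sum_i (h_i+H)S_i,\qquad S_i=\pm1,\quad J>0 .
\ee
The fields $h_i$ are independent of each other and of the graph. They are Gaussian with mean zero and standard deviation $\sigma>0$, and we write $F(x)={\rm Prob}(-h_i<x)$. A spin whose neighbors add up to $k$ is driven up if
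\be
-h_i<H+kJ, \label{rule}
\ee
and down otherwise. We call $k$ its neighbor sum.

All spins are initially down. The applied field rises to $H_1$, falls to $H_2$, rises to $H_3$, and so on, ending at $H_T$. During one sweep spins flip only in the direction of the sweep, and the outcome does not depend on the order of the flips~\cite{sethna,dhar}. The state after sweep $t$ is thus found by repeatedly flipping, in that direction, all spins that are so driven at $H_t$. On an infinite graph we take the limit of this iteration.

A grain is a connected component of the sample. Its size is its number of spins, and its shape is its isomorphism class as a graph. Let $\nu(G)$ be the number of finite grains of shape $G$ per spin. The size distribution is
\be
N_n=\sum_{|G|=n}\nu(G).
\ee
The sample may be finite, or infinite and statistically homogeneous. The occupancies may be correlated in any way, and infinite grains are allowed. We denote a randomly chosen spin by $o$, and the average over its surrounding graph by $\langle\cdots\rangle$. Only two consequences of homogeneity are used. Given that $o$ lies in a finite grain of shape $G$, it is equally likely to be any site of $G$. Also, every coordination number that occurs has positive probability at $o$. The magnetization per spin is $2p-1$, where $p$ is the probability, averaged over the random fields and the graph, that $o$ is up after the last sweep.

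\section{Hysteresis on an arbitrary lattice}

\emph{Arbitrary field history.} Put $\epsilon_t=(-1)^{t+1}$. Let $\eta_{i,t}=1$ if $S_i=\epsilon_t$ after sweep $t$, and $\eta_{i,t}=0$ otherwise, so that $\eta_{i,0}=1$. Let $\rho_{i,t}(l)$ be the indicator of $(2l-d_i)J+\epsilon_t(h_i+H_t)<0$. This is the event that spin $i$ resists the sweep when $l$ of its neighbors point along it. The state after sweep $t$ is the least solution of
\be
\eta_{i,t}=1-\eta_{i,t-1}\,\rho_{i,t}\Big(\sum_{j\sim i}\eta_{j,t}\Big). \label{network}
\ee

We define a diagram $D$ to be a finite set of nodes $(i,t)$, $0\le t\le T$, joined by time arrows $(i,t-1)\to(i,t)$ and by space arrows $(j,t)\to(i,t)$ between neighbors. It contains $(o,T)$, has no directed cycle, and has a directed path from each node to $(o,T)$. A node that receives a space arrow must also receive a time arrow. On a given graph,
\be
{\rm Prob}(\eta_{o,T}=1)=\sum_D\prod_i g_i(D). \label{general}
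\ee
This is a finite sum if the grain of $o$ is finite. Otherwise the nodes at time $t\ge1$ are restricted to distance $r_t$ from $o$, and the limits $r_1\to\infty,\dots,r_T\to\infty$ are taken in that order. The weight of a site is
\be
g_i(D)=\sum_{\{0\le l_t\le j_t\}}\ \prod_t(-1)^{j_t-l_t+1}\binom{j_t}{l_t}
\Big[F\big(\min_{t\ {\rm even}}b_t\big)-F\big(\max_{t\ {\rm odd}}b_t\big)\Big]_+,
\qquad b_t=H_t+\epsilon_t(2l_t-d_i)J. \label{weight}
\ee
Here $t$ runs over the times at which $(i,t)$ receives a time arrow, and $j_t$ is the number of space arrows it receives. The square bracket stands outside the product, and $[x]_+=\max(x,0)$. An empty minimum is $+\infty$ and an empty maximum is $-\infty$.

To prove this, consider any finite set of nodes arranged in layers. Each node $\lambda$ has a $0/1$ rule $f_\lambda$ that depends on other nodes of the same or earlier layers, and is nondecreasing in those of the same layer. Let $\eta$ be the least solution, found layer by layer, and expand $f_\lambda=\sum_B\hat f_\lambda(B)\prod_{\mu\in B}\eta_\mu$. We claim that
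\be
\eta_{\lambda_0}=\sum_D\prod_{\lambda\in D}\hat f_\lambda(B_\lambda), \label{boolean}
\ee
where $D$ runs over acyclic directed graphs in which every node leads to $\lambda_0$, and $B_\lambda$ is the set of nodes sending arrows to $\lambda$.

We use induction on the number of nodes and look at the earliest layer. Suppose it has a node $\mu$ with $f_\mu(0)=1$. Then $f_\mu\equiv1$, so $\mu$ can occur only as a source, with weight one. This proves the claim if $\mu=\lambda_0$. If not, we sum over the presence of each arrow leaving $\mu$. This replaces $\hat f_\lambda(B)$ by $\hat f_\lambda(B)+\hat f_\lambda(B\cup\{\mu\})$, which is the same as substituting $\eta_\mu=1$ and deleting $\mu$. Suppose instead that $f_\mu(0)=0$ throughout the layer. Then $\eta$ vanishes on the layer, and any $D$ that meets the layer has a source in it and has weight zero. So either both sides vanish or the layer can be deleted. This proves (\ref{boolean}).

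For the rule (\ref{network}), a node with no incoming arrow has coefficient one. A node with a time arrow and $j$ space arrows has coefficient $\sum_l(-1)^{j-l+1}\binom jl\rho_{i,t}(l)$, and all other coefficients vanish. Averaging over each $h_i$ gives (\ref{general}) and (\ref{weight}). On an infinite graph, the restriction to distance $r_t$ amounts to setting $\eta_{i,t}=0$ further away. Each flip depends on finitely many earlier flips, so the successive limits restore the true values of $\eta$, one layer at a time. Bounded convergence completes the proof.

For the lower half of the major loop take $T=1$ and $H_1=h$. Write $x_k=F(h+kJ)$ and $\Delta x_k=x_{k+2}-x_k$. Summing over the time arrows gives
\be
p(h)=\Big\langle\sum_D\prod_{i\in D}\Delta^{j_i}x_{-d_i}\Big\rangle . \label{major}
\ee
Now $D$ runs over acyclically oriented subgraphs of the sample whose only sink is $o$, and $j_i$ is the number of arrows entering $i$. The upper half follows by reversing spins and fields. On a Bethe lattice each $D$ is a tree. A site with one parent and $r$ further branches, each of total weight $P$, then contributes $(1+P\Delta)^rx_{-r-1}=\sum_j\binom rjP^j(1-P)^{r-j}x_{2j-r-1}$. Averaging over a binomial $r$ recovers equation (5) of reference~\cite{ks}.

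\emph{Expansion about saturation.} Let $H_t=h+\delta_t$, with fixed offsets $\delta_t$ and a variable bias $h$. Call the numbers $a=\delta_t+kJ$, $|k|\le z$, levels, and put $X_a=F(h+a)$. The type of spin $i$ is the least level exceeding $-h_i-h$, or $\infty$ if there is none. By (\ref{rule}), the spin is driven up at turning point $t$ with neighbor sum $k$ exactly when its type is at most $\delta_t+kJ$. The probability of a type at most $a$ is $X_a$. Spins of type $\infty$ never flip. Let $q=\max_aX_a$. For sufficiently negative $h$,
\be
p(h)=\sum_{n\ge1}W_n,\qquad
W_n=\frac1{n!}\sum_{a_1,\dots,a_n}\Gamma_n(a_1,\dots,a_n)X_{a_1}\cdots X_{a_n},\qquad |W_n|\le(2^{z+1}q)^n, \label{series}
\ee
with the symmetric coefficients
\be
\Gamma_n(a_1,\dots,a_n)=\Big\langle\sum_{v_1,\dots,v_n}\nabla_1\cdots\nabla_n\,\omega\Big\rangle . \label{gamma}
\ee
The sum is over distinct sites forming a connected set that contains $o$. The quantity $\omega$ is the indicator that $o$ ends up pointing up when $v_i$ has type $a_i$ and all other spins have type $\infty$. The operator $\nabla_i$ takes the value at $a_i$ minus the value at the next higher type.

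To derive (\ref{series}), let $\omega^B$ be the same indicator when the spins in $B$ keep their actual types and the others are given type $\infty$. Put $\Omega^C=\sum_{B\subset C}(-1)^{|C\setminus B|}\omega^B$. This vanishes unless $C$ is connected, contains $o$, and has only finite types. If $zq<1$, the cluster of finite types at $o$ is almost surely finite, so the true indicator equals $\sum_C\Omega^C$. By telescoping, $\Omega^C$ is the sum of $\nabla_1\cdots\nabla_n\omega$ over all levels $a_i$ not less than the actual types. Averaging gives the form of $W_n$. The bound follows because $|\Omega^C|\le2^n$, the types in $C$ are all finite with probability $q^n$, and at most $2^{zn}$ connected sets of size $n$ contain $o$.

The polynomials $W_n$ are determined by the function $p(h)$. This rests on the fact that any nonzero homogeneous polynomial $W$ of degree $n$, in finitely many $X_a$ with distinct real $a$, satisfies
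\be
\ln|W|=-\frac{nh^2}{2\sigma^2}+O(|h|),\qquad h\to-\infty. \label{tail}
\ee
Indeed, if two expansions of the same function first differed at degree $n$, that difference would be $O(q^{n+1})$, contradicting (\ref{tail}).

We prove (\ref{tail}) by an argument of the kind used by Ostrowski and Kolchin for the algebraic independence of integrals~\cite{kolchin}. Put $s=-h/\sigma$ and $\alpha=a/\sigma$, and write $X_a=(2\pi)^{-1/2}e^{-(s-\alpha)^2/2}Y_\alpha(s)$. The Mills ratio $Y_\alpha$ has an asymptotic series in $1/s$, and this series satisfies
\be
Y_\alpha'=(s-\alpha)Y_\alpha-1. \label{mills}
\ee
For a monomial $Y^\mu=\prod Y_\alpha^{\mu_\alpha}$ let $K_\mu=\sum\alpha\mu_\alpha$. Then $W=e^{-ns^2/2}\sum_Ke^{Ks}Q_K(Y)$, a finite sum with nonzero polynomials $Q_K$. If the asymptotic series of $Q_K(Y)$ is nonzero for the largest $K$, that term dominates and (\ref{tail}) follows. It therefore suffices to show that the formal series $Y_\alpha$ obey no polynomial relation with coefficients rational in $s$.

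Suppose they do. Order monomials by degree and then lexicographically. Choose a relation $Q$ whose leading monomial $Y^\mu$ is as small as possible and has coefficient one. Its degree $m$ is at least one. Differentiating with (\ref{mills}) gives the relation $Q'-(ms-K_\mu)Q$, in which $Y^\mu$ cancels. By minimality this is the zero polynomial. The coefficient $c$ in $Q$ of any $Y^\kappa$ of degree $m$ therefore obeys $c'=(K_\kappa-K_\mu)c$. Being rational, it vanishes unless $K_\kappa=K_\mu$. Now choose $\alpha$ with $\mu_\alpha>0$, and let $b$ be the coefficient of $Y^\mu/Y_\alpha$ in $Q$. The monomials $Y^\mu Y_\beta/Y_\alpha$ with $\beta\ne\alpha$ have just been excluded, so
\be
b'-(s-\alpha)b=\mu_\alpha .
\ee
A rational solution cannot have a pole, since $b'$ would have one of higher order. For a polynomial $b$ the left side is zero or has positive degree. This contradiction proves (\ref{tail}).

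\emph{Nested minor loops.} Consider $n$ cycles of decreasing amplitude, that is, $T=2n$ and
\be
\delta_2<\delta_4<\dots<\delta_{2n}<\delta_{2n-1}<\dots<\delta_3<\delta_1<\delta_2+J. \label{protocol}
\ee
For integers $|k_i|\le z$ with $k_1+\dots+k_n=0$, define
\be
R(k_1,\dots,k_n)=\sum_{\{t_i\ge 2i-1\}}\Gamma_n(\delta_{t_1}+k_1J,\dots,\delta_{t_n}+k_nJ). \label{R}
\ee
We shall express $R$ through a count that involves no dynamics. Take a grain with all spins down, and turn them up one at a time in some order. The neighbor sums of the spins at the moments they are turned form a word $k_1k_2\cdots k_n$ in integer letters. Let
\be
w(k_1\cdots k_n)=\sum_{|G|=n}\nu(G)\times\big(\mbox{number of orders on $G$ giving this word}\big), \label{w}
\ee
and extend $w$ linearly to combinations of words. Words multiply by concatenation, and $[a,b]=ab-ba$. The result is
\be
R(k_1,\dots,k_n)=w\big([k_1,[k_2,\dots,[k_{n-1},k_n]\cdots]]\big). \label{commutator}
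\ee

The derivation has three steps. The first shows that only whole grains contribute. The sums in (\ref{R}) telescope, leaving for each $v_i$ the difference between two types. We label by $e_i=+1$ the type $\delta_{2i}+k_iJ$, and by $e_i=-1$ the type next above $\delta_{2i-1}+k_iJ$. With either type, $v_i$ is driven up when its neighbor sum exceeds $k_i$ and down when the sum is less. When the sum equals $k_i$, which we call a tie, it follows the sweep during the first $i-1$ cycles and is driven towards $e_i$ from cycle $i$ onwards. The sites $C=\{v_1,\dots,v_n\}$ contribute $\sum_e e_1\cdots e_n\,\omega(e)$.

Start with all spins down and turn up any $v_i$ whose neighbor sum is at least $k_i$, for as long as possible. A spin left down by this process never flips for any $e$. Its $e_i$ is then irrelevant and the contribution vanishes. So we may assume that every $v_i$ is turned, with some neighbor sum $\kappa_i\ge k_i$. A bond inside $C$ adds $+1$ and $-1$ to $\sum\kappa_i$, while a bond leaving $C$ adds $-1$. Since $\sum k_i=0$, no bond leaves $C$, and $\kappa_i=k_i$. Thus $C$ is a whole grain. Orienting its bonds from the earlier to the later flip gives an acyclic orientation with
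\be
k_i={\rm indegree}(v_i)-{\rm outdegree}(v_i). \label{orient}
\ee
This orientation is unique, because two orientations with equal indegrees differ on a union of directed cycles.

The second step solves the dynamics for any acyclic orientation obeying (\ref{orient}). Say that $u$ is below $v$ if a directed path leads from $u$ to $v$. Suppose that everything below an up spin is up, as holds initially. A down spin $v_i$ then has neighbor sum at most $k_i$, with equality exactly when everything below it is up. An up spin has neighbor sum at least $k_i$, with equality exactly when everything above it is down. All flips therefore occur at ties, and the supposition stays true. An upward sweep turns up all down spins except those that refuse at a tie and those above them. A downward sweep turns down all up spins except those that refuse at a tie and those below them.

Define sets $U_i$ and $V_i$, starting from $U_0=V_0=\emptyset$. If $v_i$ already belongs to $U_{i-1}\cup V_{i-1}$, leave both unchanged. Otherwise add $v_i$ and everything below it to $U$ if $e_i=+1$, or add $v_i$ and everything above it to $V$ if $e_i=-1$. The two sets stay disjoint, since $U$ is closed downwards and $V$ upwards. Their union at stage $i$ contains $v_1,\dots,v_i$.

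The up spins are $C\setminus V_i$ after sweep $2i-1$, and $U_i$ after sweep $2i$. To see this by induction, note that the down spins refusing in sweep $2i-1$ are the $v_j\notin U_{i-1}$ with $j\le i$ and $e_j=-1$. They lie in $V_i$ and include all the spins that generated it. Likewise the up spins refusing in sweep $2i$ are the $v_j\notin V_i$ with $j\le i$ and $e_j=+1$. They lie in $U_i$ and include all its generators.

After averaging over the position of $o$, a labeled grain contributes $\nu(G)\sum_ee_1\cdots e_n|U_n|$. Whether $v_j\in U_n$ depends only on $e_1,\dots,e_j$, so only $v_n$ matters in this sum. Let $Z_i$ be the indicator that $v_{i+1},\dots,v_n$ all lie outside $U_i\cup V_i$. The sum over $e_n$ gives $Z_{n-1}$, and the construction of $U_i$ and $V_i$ gives
\be
\sum_{e_i}e_iZ_i=\chi_iZ_{i-1},\qquad
\chi_i={\bf 1}(\mbox{no $v_j$ with $j>i$ is below $v_i$})-{\bf 1}(\mbox{no $v_j$ with $j>i$ is above $v_i$}).
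\ee
Since $Z_0=1$,
\be
R(k_1,\dots,k_n)=\sum_{|G|=n}\nu(G)\sum_{\rm labelings}\ \sum_{\rm orientations}\chi_1\cdots\chi_{n-1}, \label{chi}
\ee
where the orientations are acyclic and obey (\ref{orient}).

The third step identifies the commutator. In the product in (\ref{chi}) we may replace ``below'' and ``above'' by ``sends an arrow to'' and ``receives an arrow from''. For if $\chi_1,\dots,\chi_{i-1}$ are nonzero, each $v_j$ with $j<i$ is a source or a sink among $v_j,\dots,v_n$. A directed path between two of $v_i,\dots,v_n$ then cannot pass through a smaller label, as one sees by considering the least label on it. The two versions of $\chi_i$ therefore agree up to and including the first that vanishes.

Now build an order of flips by starting with $v_n$ and placing $v_{n-1},\dots,v_1$ in turn at the beginning, with sign $+$, or at the end, with sign $-$. This order induces a given orientation exactly when each $v_i$ placed at the beginning receives no arrow from a larger label, and each one placed at the end sends none to a larger label. The signed number of such placements is $\chi_1\cdots\chi_{n-1}$. The same signed placements expand the commutator in (\ref{commutator}), and the formula follows.

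\section{Application to rock magnetism}

We say that a set of curves determines a quantity if any two samples with the same curves, on the same or different lattices, have the same value of that quantity. It is enough to know the curves for $h<h_0$, with any $h_0$. We prove four statements.

\begin{itemize}
\item[(A)] On any lattice the major loop determines $\sigma$, the distribution of coordination numbers, and $J$ unless all spins are isolated. Among samples whose grains are trees, as on a Bethe lattice, it determines every $N_n$.
\item[(B)] On any lattice, $N_n$ is determined by the major loop together with the magnetization after $n$ nested cycles (\ref{protocol}), taken as a function of the bias for one choice of offsets.
\item[(C)] Among samples whose grains are trees, the data in (B) determine $\nu(G)$ for every shape of size $n$. The major loop alone does not determine the shapes if $z\ge3$.
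\item[(D)] There are two finite samples on the site-diluted cubic lattice, with grains of at most 26 spins, that have different size distributions and the same major loop for every $J$ and every field distribution.
\end{itemize}

\emph{The major loop.} Equations (\ref{series}) and (\ref{tail}) give $\ln p\sim-h^2/2\sigma^2$. This fixes $\sigma$, and then all the $W_n$ are known. There are at most $2^{zn}$ diagrams with $n$ sites in (\ref{major}), each of absolute weight at most $(2^zq)^n$. By uniqueness of the expansion, their averaged sum is $W_n$. In particular
\be
W_1=\langle X_{-d_oJ}\rangle,\qquad
W_2=\Big\langle\sum_{j\sim o}X_{-d_jJ}\big(X_{(2-d_o)J}-X_{-d_oJ}\big)\Big\rangle .
\ee
Let $d$ be the least positive coordination number present. The largest negative level in $W_1$ is $-dJ$, and the largest level in $W_2$ is $(2-d)J$. Their difference gives $J$, and $W_1$ then gives the distribution of coordination numbers.

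Next consider the monomials $x_{k_1}\cdots x_{k_n}$ of $W_n$ with $\sum k_i=0$. The highest term of $\Delta^jx_{-d}$ is $x_{2j-d}$, with coefficient one. Also $\sum_{i\in D}(2j_i-d_i)\le0$, with equality only if $D$ uses every bond of a whole grain. The coefficients of these monomials therefore add up to
\be
\sum_{|G|=n}\nu(G)\,a(G), \label{weighted}
\ee
where $a(G)$ counts the acyclic orientations of $G$ with exactly one sink. A tree has one such orientation for each choice of sink, so for trees (\ref{weighted}) equals $nN_n$. This proves (A). Since $a(G)>0$ for every connected graph, the major loop on any lattice also tells us which finite sizes are present.

\emph{Sizes from minor loops.} Every grain of size $n$ has $n!$ orders of flips, whatever its shape. Hence
\be
N_n=\frac1{n!}\sum_{k_1,\dots,k_n}w(k_1\cdots k_n). \label{count}
\ee
The measurements give $w$ only on commutators, through (\ref{commutator}). However, $-(k_1+\dots+k_m)$ is the number of bonds between up and down spins after $m$ flips. In a connected grain it is positive for $0<m<n$. This positivity lets us recover $w$. The idea parallels the recovery of correlation functions from retarded commutators through positivity of the energy~\cite{ruelle}. The algebra is the elementary half of the Poincar\'e--Birkhoff--Witt theorem~\cite{reutenauer}.

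Let $S$ be $0$ or $1$. Let $f$ be a linear function on words that is nonzero only on nonempty words with letter sum $S$ whose nonempty proper prefixes all have sums less than $S$. We claim that $f$ is determined by its values on nested commutators of the form (\ref{commutator}).

Call a letter, or any iterated commutator of letters, a bracket. A word is a product of brackets. The factors in a product of $r$ brackets can be rearranged by $ab=ba+[a,b]$, at the cost of products of $r-1$ brackets. By induction, a word of sum $S$ is a linear combination of products of brackets arranged in nonincreasing order of their letter sums. These sums are integers adding up to $0$ or $1$, so the first is at least $S$. Therefore $f$ vanishes on every such product with two or more factors. A single bracket is a combination of nested commutators, by the Jacobi identity. This proves the claim.

Taking $f=w$ and $S=0$, and using (\ref{count}), proves (B). The argument is constructive. For example,
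\be
N_2=\tfrac12R(-1,1),\qquad
N_3=\tfrac16\big\{R(-1,0,1)+R(-1,-1,2)+R(1,1,-2)+R(-2,0,2)\big\}.
\ee
The first three terms in $N_3$ count open chains and the last counts triangles.

\emph{Shapes on a Bethe lattice.} Let the grains be trees and let $n\ge2$. Fix positive integers $d_1,\dots,d_n$ with sum $2(n-1)$. In (\ref{orient}), $|k_i|$ is at most the coordination number of $v_i$, and the coordination numbers also add up to $2(n-1)$. So $|k_i|=d_i$ for all $i$ forces $v_i$ to have $d_i$ neighbors and to be a source or a sink. A tree has exactly two orientations of this kind. In either of them the arrow version of $\chi_i$ is $-{\rm sign}\,k_i$ if $v_i$ has a neighbor with a larger label, and zero otherwise. By (\ref{chi}), the known quantity
\be
\frac12\sum_{k_i=\pm d_i,\ \sum k_i=0}R(k_1,\dots,k_n)\prod_{i<n}(-{\rm sign}\,k_i) \label{listing}
\ee
therefore counts, with weights $\nu(G)$, the listings $v_n,\dots,v_1$ with these coordination numbers in which every site comes after its parent, the root being $v_n$.

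Give each site the letter $1-(\mbox{its number of children})$. For a rooted tree $\tau$, let $y_\tau$ assign to each word the number of such listings that produce it. Equation (\ref{listing}) gives $\sum_{|\tau|=n}c_\tau y_\tau$. Here $c_\tau$ is $\nu(G)$, for the underlying unrooted tree $G$, times the number of roots of $G$ that yield $\tau$. It remains to show that the $y_\tau$ are linearly independent.

Assume this for trees with fewer than $n$ sites; it is clear for one site. The letter sum of a nonempty prefix of a listing is one minus the number of unlisted children of listed sites. So the claim above applies, with $S=1$, to all combinations of the $y_\tau$. Those with $|\tau|<n$ thus remain independent when restricted to brackets. We can then choose linear combinations of brackets $\ell_\tau$ with $y_{\tau'}(\ell_\tau)=\delta_{\tau\tau'}$ for $|\tau|,|\tau'|<n$.

Let $\tau$ have $n$ sites, with subtrees $\tau_1,\dots,\tau_j$ attached to its root. Evaluate $y_{\tau'}$, $|\tau'|=n$, on the letter $1-j$ followed by $\ell_{\tau_1}\cdots\ell_{\tau_j}$. The result is zero unless the root of $\tau'$ also has $j$ subtrees $\tau'_1,\dots,\tau'_j$. A listing of $\tau'$ is its root followed by an interleaving of listings of these subtrees. We must therefore sum over all ways of distributing the remaining letters among $j$ slots, and apply $y_{\tau'_i}$ to slot $i$. Letters in different slots commute, so only terms in which each bracket goes whole into one slot survive. No slot can be empty. The result is the number of permutations $\pi$ with $\tau'_i=\tau_{\pi(i)}$ for all $i$, which is nonzero exactly when $\tau'=\tau$. This proves independence and the first part of (C).

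For the second part, let $M_G$ be the mean number of up spins of $G$ on the lower major loop. For trees with $n$ sites and at most three neighbors per site, $M_G$ is a polynomial of degree at most $n$ in $x_{-3},\dots,x_3$. These polynomials span a space of dimension $O(n^7)$, whereas the number of such trees grows exponentially. For large $n$ there is therefore a nontrivial integer relation $\sum c_GM_G=0$. Its positive and negative parts define two samples. Setting all $x_k=1$ shows that they have equally many spins, so they have the same major loop.

\emph{Two samples on the cubic lattice.} To prove (D) we construct a relation $\sum c_GM_G=0$ that does not preserve sizes. Fix $h$ on the lower major loop. The threshold of a site is the least number of up neighbors that makes it flip. A site with two neighbors has threshold one with probability $u=x_0-x_{-2}$. A site with three neighbors has thresholds one and two with probabilities $u_1=x_{-1}-x_{-3}$ and $u_2=x_1-x_{-1}$. Put $\gamma=u_2-u_1$.

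A branch is a finite connected graph with a dangling bond at one site, its tip. Let $P$ be the probability that the tip is up when the spin beyond that bond is held down. Let $M^0$ and $M^0+M^1$ be the mean numbers of up spins when that spin is held down and up. Joining two branches tip to tip gives a grain with
\be
M=M^0_1+M^0_2+P_2M^1_1+P_1M^1_2, \label{bridge}
\ee
because a tip that flips only after the other tip has no effect on the other branch.

A link has two dangling bonds, an input and an output. Attaching a branch to the input gives a new branch, whose $P$ is an affine function of the old one. Call the slope $\theta$. For links in series the slopes multiply. We need the following links.
\begin{itemize}
\item $O$ is a single site.
\item $A$ is a site carrying a leaf on the side.
\item $B$ is a site with a side neighbor that carries two leaves.
\item $L_l$ is a site with a side neighbor that is joined to both ends of a chain of $l$ sites.
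\item $C_l$ has adjacent input and output sites, which are also joined through a chain of $l$ sites.
\end{itemize}
Clearly $\theta(O)=u$. A site with two entering branches has tip probability $x_{-3}+u_1(P+P')+\gamma PP'$, so a side branch with probability $P'$ gives the slope $u_1+\gamma P'$. A leaf has $P'=x_{-1}$. Substitution gives
\be
\theta(A)=u_1+\gamma x_{-1},\qquad \theta(B)=\theta(A)^2+\theta(A)-u_1u_2 . \label{AB}
\ee

Let $I$ and $I'$ indicate that the two ends of a chain of $l$ sites are up when the spins attached to them are held down. Let $f_l$ be the mean of $(u_1+\gamma I)(u_1+\gamma I')$. Then
\be
\theta(L_l)=f_l+\theta(A)-u_1u_2,\qquad \theta(C_l)=f_l+u_1u_2u^l . \label{LC}
\ee
The first equation follows by taking $P'$ to be the mean of $x_{-3}+u_1(I+I')+\gamma II'$. For the second, hold the output site down while the rest relaxes. The incoming spin decides the state of the input site when the latter has threshold $1+I$, which has probability $u_1+\gamma I$. The flip of the input site raises the number of up neighbors of the output site from $I'$ to $I'+1$, and this decides the output with probability $u_1+\gamma I'$. The only exception occurs when all $l$ chain sites have threshold one. The number then rises from zero to two, which adds $u_1u_2u^l$.

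An end of the chain is up exactly when the first site from that end with threshold different from one exists and has threshold zero. Separating chains with no such site, one, and more than one shows that $f_l$ is a linear combination of $1$, $u^l$ and $lu^{l-1}$, with coefficients independent of $l$. Therefore
\be
f_5-(1+2u)f_4+(2u+u^2)f_3-u^2f_2=0. \label{recur}
\ee

We now take formal integer combinations of links, with products meaning connection in series. Define
\be
\begin{split}
K&=A^2+A-B,\\
\Phi_l&=C_l-KO^l\quad(l=2,4),\qquad \Phi_l=L_l-A+K\quad(l=3,5),\\
\Psi&=\Phi_5-(1+2O)\Phi_4+(2O+O^2)\Phi_3-O^2\Phi_2 .
\end{split}
\ee
Equations (\ref{AB})--(\ref{recur}) give $\theta(K)=u_1u_2$, $\theta(\Phi_l)=f_l$, and $\theta(\Psi)=0$. Let $E$ be the branch consisting of one leaf, and expand $E(1-O)\Psi O^2$ as a combination $\sum_bc_b\,b$ of branches. Then $\sum c_b=0$, and $\sum c_bP_b=(P_E-P_{EO})\theta(\Psi)u^2=0$. Join every ordered pair of these branches tip to tip, with coefficient $c_bc_{b'}$. By (\ref{bridge}), the resulting combination of grains satisfies $\sum c_GM_G=0$ identically in the $x_k$.

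To count sizes, replace each piece with $n$ sites by $y^n$. Then $K$ becomes $y^2$, both $\Phi_2$ and $\Phi_4$ become zero, $\Phi_3$ becomes $y^5$, and $\Phi_5$ becomes $y^7$. So $\Psi$ becomes $2y^6(1+y)$, and
\be
\sum_Gc_Gy^{|G|}=\big\{2y^9(1-y^2)\big\}^2=4y^{18}-8y^{20}+4y^{22}.
\ee
The grains with positive and negative coefficients thus form two samples with equally many spins and the same major loop. The first has four more grains of size 18, four more of size 22, and eight fewer of size 20. No branch has more than 13 sites.

It remains to place the grains on the cubic lattice. Lay the input and output sites along the first axis. Each branch consists of $E$, some sites $O$, and exactly one of $A$, $A^2$, $B$, $C_2$, $C_4$, $L_3$, $L_5$. With the input site of that element at the origin, its sites off the axis are
\[
\begin{array}{ll}
A:&(0,1,0)\\
A^2:&(0,1,0),\ (1,-1,0)\\
B:&(0,1,0),\ (0,1,1),\ (0,1,-1)\\
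C_2:&(0,1,0),\ (1,1,0)\\
C_4:&(0,0,1),\ (0,1,1),\ (1,1,1),\ (1,1,0)\\
L_3:&(0,1,0),\ (0,2,0),\ (0,2,1),\ (0,1,1)\\
L_5:&(0,1,0),\ (0,2,0),\ (-1,2,0),\ (-1,2,1),\ (-1,1,1),\ (0,1,1).
\end{array}
\]
These positions produce exactly the intended bonds. The second branch is reflected in a plane perpendicular to the axis, and the final factors $O^2$ keep the two elements apart. This proves (D).

\emph{The fields required.} The proofs use the approach to saturation, but the data need not be taken there. Suppose there are no infinite grains and $N_n$ decays exponentially. For a grain of size $n$, the mean number of up spins is a sum, over assignments of types, of the number of up spins times $n$ type probabilities. At complex bias $h+i\xi$ the moduli of the type probabilities of one spin add up to at most $e^{\xi^2/2\sigma^2}$. The mean is thus an entire function of the bias, bounded by $ne^{n\xi^2/2\sigma^2}$. It follows that $p(h)$ is analytic in a strip about the real axis. For such samples any open interval of $h$ suffices in (A)--(C).

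If the grains have at most $n$ spins and $\sigma$ and $J$ are known, finitely many measurements suffice. In this case $p$ is a polynomial of degree at most $n$ in the $X_a$. Its monomials are analytic in $h$, and they are linearly independent by (\ref{tail}). In any interval we can therefore choose as many fields as there are monomials so that their values form an invertible matrix. Each $N_j$ is then a fixed linear combination of measured values of $p$. On a Bethe lattice $\binom{n+2z+1}{n}$ points of the major loop are enough, although for $z\ge3$ the number of possible shapes is exponential in $n$.

These results have limitations. Equation (\ref{general}) generally has exponentially many terms and does not close into a recursion as it does on a tree. The inversion assumes a single exchange constant and Gaussian fields of a single width, and it neglects dipolar interactions. We expect it to be badly conditioned for large grains, and have not estimated the effect of noise. We also do not know whether first-order reversal curves could replace the deeper nesting in (B). Within the model, however, the sum over grains does not destroy the size distribution, which can always be recovered from the minor loops.

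\end{document}
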